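\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bb}{\bar b}
\newcommand{\bk}{\bar k}
\newcommand{\bgam}{\bar\gamma}
\newcommand{\bdel}{\bar\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\smin}{\underline\sigma}
\newcommand{\smax}{\overline\sigma}
\newcommand{\thE}{\theta^{\mathrm{even}}}
\newcommand{\thO}{\theta^{\mathrm{odd}}}

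\title{Sharp Asymptotics of Two-variable Recurrence Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The analysis of randomized branching algorithms leads to recurrences of the form
$$p(b,k)=\min_{1\le j\le N}\sum_i \bgam^j_i\cdot p(b-\bb^j_i,k-\bk^j_i).$$
Kulik and Shachnai proved that $p(\floor{\alpha k},k)=e^{-Mk+o(k)}$, where $M$ is the largest $\alpha$-branching number of a term. Under the same hypotheses, we determine $p$ up to a constant factor:
$$p(\floor{\alpha k},k)=\Theta\left(k^{-\theta}\,(\ln k)^{\iota}\,e^{-Mk-hk^{1/3}}\right),$$
with explicit constants $\theta\ge0$, $h\ge0$ and $\iota\in\{0,1\}$. These constants depend on the terms that tie for the maximum $M$. When $M>0$, each such term has an exponential {\em tilt}, and $h>0$ if and only if at least three distinct tilts occur. In particular, the estimate $e^{-Mk}$ is in general not correct up to a polynomial factor. We prove the same theorem for irreducible systems of recurrences, for which even the exponential rate had been left open. The proof compares $p$ with explicit solutions of diffusion equations on moving intervals.
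\end{abstract}

\section{Introduction}
\label{sec:intro}

A randomized branching algorithm follows one random path of a search tree. Kulik and Shachnai~\cite{KS} used this idea to design parameterized approximation algorithms, beginning with the following one for Vertex Cover. While the graph has a vertex $v$ of degree at least $3$, move $v$ to the cover with probability $\gamma$, and move three neighbors of $v$ otherwise. Then solve the remaining instance exactly. If the graph has a cover of size $k$, the output has size at most $b$ with probability at least $p(b,k)$, where
\begin{equation}
\label{eq:vc}
p(b,k)=\min\begin{cases}\gamma\cdot p(b-1,k-1)+(1-\gamma)\cdot p(b-3,k)\\ \gamma\cdot p(b-1,k)+(1-\gamma)\cdot p(b-3,k-3),\end{cases}
\end{equation}
$p(b,k)=0$ for $b<0$, and $p(b,k)=1$ for $k\le0\le b$. Thus about $1/p(\floor{\alpha k},k)$ repetitions yield an $\alpha$-approximation.

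The main theorem of~\cite{KS} gives the exponential rate of every recurrence of this kind, but leaves a factor $e^{o(k)}$ undetermined. For the multivariate recurrences that measure the size of a search tree, the corresponding factor is polynomial~\cite{Epp}, and it is natural to expect the same here. We show that this expectation is false, and we find the exact order of $p$ in all cases covered by~\cite{KS}.

\subsection{Our Results}

\subsubsection{Recurrence Relations}

A {\em term} is a triple $(\bb,\bk,\bgam)$ of vectors of equal length. The entries of $\bb$ are positive integers, the entries of $\bk$ are non-negative integers that are not all zero, and $\bgam$ is a probability vector with positive entries. The {\em composite recurrence} of the terms $(\bb^j,\bk^j,\bgam^j)$, $1\le j\le N$, is given for $b\ge0$ and $k\ge1$ by
\begin{equation}
\label{eq:rec}
p(b,k)=\min_{1\le j\le N}\sum_i\bgam^j_i\cdot p(b-\bb^j_i,k-\bk^j_i),
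\end{equation}
with the same initial conditions as~\eqref{eq:vc}. For $\alpha>0$ put $\xi^j_i=\bb^j_i-\alpha\bk^j_i$. We call $\alpha$ {\em admissible} if for every $j$ there is an $i$ with $\xi^j_i<0$. In the language of~\cite{KS}, $\alpha$ exceeds the critical ratio of every term. The {\em $\alpha$-branching number} of the $j$-th term is
\begin{equation}
\label{eq:number}
M_j=\min\left\{\frac{D(\bdel\,\|\,\bgam^j)}{\sum_i\bdel_i\bk^j_i}~\middle|~\bdel\text{ is a probability vector and }\sum_i\bdel_i\xi^j_i\le0\right\},
\end{equation}
where $D(\bdel\|\bgam)=\sum_i\bdel_i\ln(\bdel_i/\bgam_i)$. Let $M=\max_jM_j$.

\begin{theorem}[Kulik and Shachnai~\cite{KS}]
\label{thm:KS}
If $\alpha$ is admissible then $\lim_{k\to\infty}\frac1k\ln p(\floor{\alpha k},k)=-M$.
\end{theorem}

Our result involves two more parameters of a term. For $\lambda\ge0$ let $\mu_j(\lambda)$ be the solution $\mu$ of
$$\sum_i\bgam^j_i\exp(\mu\bk^j_i-\lambda\xi^j_i)=1.$$
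Lemma~\ref{lem:basic} shows that $M_j=\max_{\lambda\ge0}\mu_j(\lambda)$. It also shows that if $M_j>0$ then the maximum is attained at a single point $\lambda>0$, and that $\mu_j''(\lambda)<0$.

\begin{definition}
\label{def:tilt}
If $M_j>0$, the {\bf tilt} of the $j$-th term is the maximizer $\lambda$ of $\mu_j$, and its {\bf variance} is $\sigma_j^2=-\mu_j''(\lambda)$. The term is {\bf dominant} if $M_j=M$. For $M>0$ let $\lambda_1<\dots<\lambda_m$ be the distinct tilts of the dominant terms. Let $\smin_a^2$ and $\smax_a^2$ be the least and the greatest variance of a dominant term with tilt $\lambda_a$, and let $\rho_a=\smax_a/\smin_a$.
\end{definition}

Explicitly, $\bdel_i=\bgam^j_i\exp(M_j\bk^j_i-\lambda\xi^j_i)$ is optimal in~\eqref{eq:number}, and $\sigma_j^2=\sum_i\bdel_i(\xi^j_i)^2/\sum_i\bdel_i\bk^j_i$.

The polynomial factors come from the harmonic oscillator. For an interval $I$ let $E(I)$ be the lowest Dirichlet eigenvalue of $-\frac{d^2}{dy^2}+\frac{y^2}4+\frac12$ on $I$.

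\begin{definition}
\label{def:theta}
For $\rho\ge1$ define
\begin{align*}
\thE(\rho)&=\tfrac12E((R,\infty))-1,&&\text{where $R>0$ solves }E((R,\infty))=E((-R/\rho,R/\rho)),\\
\thO(\rho)&=\tfrac12E((R,\infty))-\tfrac12,&&\text{where $R>0$ solves }E((R,\infty))=E((0,R/\rho)).
\end{align*}
\end{definition}

In each equation the left side increases continuously from $2$ to $\infty$ with $R$, and the right side decreases continuously from $\infty$. Hence $R$ is unique, and both functions are strictly increasing and unbounded in $\rho$. The Hermite polynomials $y^2-1$ and $y^3-3y$ give $\thE(1)=\frac12$ and $\thO(1)=\frac32$.

\begin{definition}
\label{def:H}
Let $M>0$. If $m=1$, put $h_1=0$ and $\theta_1=\thE(\rho_1)$. If $m\ge2$, put $\theta_1=\thO(\rho_1)$ and $\theta_m=\thO(\rho_m)$, and define the other $\theta_a$ by requiring $\theta_a$ to be an affine function of $\lambda_a$. Put $h_1=h_m=0$, and let $h_2,\dots,h_{m-1}$ be the positive solution of
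\begin{equation}
\label{eq:h}
h_aw_a^2=\frac{3\pi^2}2\,\smax_a^2,\qquad\text{where}\quad w_a=\frac{h_a-h_{a-1}}{\lambda_a-\lambda_{a-1}}+\frac{h_a-h_{a+1}}{\lambda_{a+1}-\lambda_a}>0\qquad(1<a<m).
\end{equation}
Finally, define
\begin{align*}
H_a(k)&=h_ak^{1/3}+\theta_a\ln k,&\Psi(x,k)&=\max_{1\le a\le m}\big(\lambda_ax+H_a(k)\big),\\
x_a(k)&=\frac{H_a(k)-H_{a+1}(k)}{\lambda_{a+1}-\lambda_a}\quad(1\le a<m),&\Gamma(x,k)&=1+\min_{1\le a<m}|x-x_a(k)|,
\end{align*}
with $\Gamma=1$ when $m=1$.
\end{definition}

The system~\eqref{eq:h} has exactly one solution. Indeed, it describes the critical point of the strictly convex and coercive function $\sum_a\frac{(h_{a+1}-h_a)^2}{2(\lambda_{a+1}-\lambda_a)}-\pi\sqrt6\sum_a\smax_a\sqrt{h_a}$ on the non-negative orthant, and the minimizer of this function is interior. Since $\theta_a$ is affine in $\lambda_a$,
\begin{equation}
\label{eq:width}
x_a(k)-x_{a-1}(k)=w_ak^{1/3}\qquad(1<a<m).
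\end{equation}
With $x_0=-\infty$ and $x_m=\infty$, the maximum in $\Psi$ is therefore attained by $a$ on $[x_{a-1}(k),x_a(k)]$. We call $x_1,\dots,x_{m-1}$ the {\em breakpoints}. We can now state the main theorem.

\begin{theorem}
\label{thm:main}
Let $p$ be a composite recurrence, let $\alpha$ be admissible and let $A\ge1$. Write $x=\alpha k-b$. As $k\to\infty$, uniformly over the integers $b$ with $|x|\le A\sqrt k$,
$$p(b,k)=\begin{cases}\Theta(1)&\text{if }M=0,\\ \Theta\left(\Gamma(x,k)\cdot e^{-Mk-\Psi(x,k)}\right)&\text{if }M>0.\end{cases}$$
\end{theorem}

For $b=\floor{\alpha k}$ the formula simplifies.

\begin{corollary}
\label{cor:main}
Let $\alpha$ be admissible, $M>0$ and $h=\max_ah_a$. Then
$$p(\floor{\alpha k},k)=\Theta\left(k^{-\theta}(\ln k)^\iota e^{-Mk-hk^{1/3}}\right),$$
where $\theta$ and $\iota$ are as follows.
\begin{enumerate}
\item If $m=1$ then $\theta=\theta_1$ and $\iota=0$.
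\item If $m\ge2$ and $h=h_a$ for a single index $a$, then $\theta=\theta_a-\frac13$ and $\iota=0$.
\item Otherwise $h=h_a=h_{a+1}$ for a unique $a$. Then $\theta=\max\{\theta_a,\theta_{a+1}\}$, and $\iota=1$ exactly when $\theta_a\ne\theta_{a+1}$.
\end{enumerate}
In particular, $p(\floor{\alpha k},k)\ge e^{-Mk}/k^{O(1)}$ if and only if $m\le2$.
\end{corollary}

A single term with $M>0$ gives $\Theta(k^{-1/2}e^{-Mk})$. Thus $p$ is within a constant factor of its worst term only if all dominant terms have the same tilt and the same variance. Ties cannot be dismissed as degenerate, because optimizing the probabilities $\bgam^j$ produces them. We see this for~\eqref{eq:vc} in Section~\ref{sec:warm}.

\subsubsection{Systems of Recurrences}
\label{sec:systems}

Refined analyses of branching algorithms use several functions that call each other. The tight analysis of such systems is posed as an open problem in~\cite{KS}.

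A {\em system} has a finite set $S$ of {\em modes}. The $j$-th term has an {\em owner} $o(j)\in S$ and {\em targets} $s^j_i\in S$, and every mode owns at least one term. The functions $p_s$, $s\in S$, satisfy the previous initial conditions and
$$p_s(b,k)=\min_{j:\,o(j)=s}\sum_i\bgam^j_i\cdot p_{s^j_i}(b-\bb^j_i,k-\bk^j_i).$$
A {\em policy} $\pi$ assigns to every mode $s$ a term $\pi(s)$ owned by $s$. Its graph has an arc of weight $\xi^j_i$ from $s$ to $s^j_i$, for $j=\pi(s)$ and every $i$. The system is {\em irreducible} if the graph of every policy is strongly connected. We call $\alpha$ {\em admissible} if the graph of every policy has a directed cycle of negative weight. The two-function system displayed in the discussion section of~\cite{KS} is irreducible, and every $\alpha>1$ is admissible for it.

Let $r_\pi(\lambda,\mu)$ be the spectral radius of the $S\times S$ matrix
$$T_\pi(\lambda,\mu)_{s,s'}=\sum_{i:\,s^j_i=s'}\bgam^j_i\exp(\mu\bk^j_i-\lambda\xi^j_i),\qquad j=\pi(s).$$
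Define $\mu_\pi(\lambda)$ by $r_\pi(\lambda,\mu_\pi(\lambda))=1$, and put $M_\pi=\max_{\lambda\ge0}\mu_\pi(\lambda)$ and $M=\max_\pi M_\pi$. Definitions~\ref{def:tilt} and~\ref{def:H} now apply with policies in place of terms.

\begin{theorem}
\label{thm:systems}
For every irreducible system and every admissible $\alpha$, the conclusions of Theorem~\ref{thm:main} and Corollary~\ref{cor:main} hold for each of the functions $p_s$.
\end{theorem}

When $|S|=1$ a policy is just a term, so Theorem~\ref{thm:main} is a special case.

\subsection{Recurrences, Random Walks and Barriers}

The following informal picture explains the formula. It is not used in the proofs. As in~\cite{KS}, view $p$ as the success probability of a random walk in which an adversary selects the term used at each step. The deficit $x=\alpha k-b$ moves by $\xi^j_i$, and $k$ is the remaining time.

For a dominant term with tilt $\lambda_a$, the function $e^{-Mk-\lambda_ax}$ solves the linear equation of that term exactly. Its product with a slowly varying function $v$ is nearly a solution if $v$ solves the heat equation $v_k=\frac12\sigma^2v_{xx}$. Every other term multiplies such a function by a constant greater than $1$, so the adversary does not use it. If $m=1$, the adversary only chooses the variance. This leads to a nonlinear heat equation, whose solutions decay as $k^{-\thE(\rho_1)}$.

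If $m\ge2$, the adversary divides the line into intervals and uses tilt $\lambda_a$ in the $a$-th interval. Where two exponentials meet, their minimum has a corner, and each visit to the corner costs the walk a constant factor. A breakpoint therefore acts as an absorbing boundary. On the two outer half-lines this changes the exponent to $\thO$. An inner interval of width $W$ loses mass at rate $\pi^2\smax_a^2/(2W^2)$. As it loses mass, its exponential becomes the smallest one on a longer range, so $W$ grows. The two effects balance when $W$ has order $k^{1/3}$, which gives~\eqref{eq:h}.

To prove the theorem we build an upper and a lower {\em barrier} of this shape. Constant-factor accuracy is possible because the balance is stable. Changing the width of an inner interval by a constant changes the loss rate by order $1/k$, and this is enough to absorb all discretization errors.

\subsection{Related Work}

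Theorem~\ref{thm:KS} is proved in~\cite{KS} by the method of types. That proof also gives the upper bound $k^{O(1)}e^{-Mk}$. We know of no later refinement of the theorem for general composite recurrences, and our proof does not rely on it. Esmer and Kulik~\cite{EK} obtain bounds that are accurate up to polynomial factors for algorithms based on a single sampling step, where the analysis reduces to binomial tails. For sums of independent variables, the factor $k^{-1/2}$ goes back to Bahadur and Ranga Rao~\cite{BR}. Our results concern the recurrences themselves, and we claim no new record running time. Indeed, assuming a recently announced subexponential algorithm for 3-SAT, Vertex Cover and $d$-Hitting Set have subexponential parameterized algorithms~\cite{KPSXZ}.

The closest work in technique is that of Armstrong and Zeitouni~\cite{AZ}. They determine, up to constant factors, the optimal probability that a controlled martingale ends near a given point. Their method is to compare the discrete problem with perturbed self-similar solutions of a nonlinear heat equation. Such solutions and their anomalous exponents were studied in~\cite{BS,KPV,AT}. After tilting, our case $m=1$ is essentially their problem, and our barriers on unbounded intervals follow their idea. The interaction between different tilts does not arise in their setting.

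Absorbing intervals of width $t^{1/3}$ are familiar from branching Brownian motion~\cite{Kes,BBS}. A Dirichlet problem with a logarithmically moving boundary is used for the Fisher--KPP equation in~\cite{HNRR}. Lemmas~\ref{lem:vector} and~\ref{lem:poisson} below are standard policy improvement arguments~\cite{HM,Put}, which we include for completeness.

\subsection{Organization}

Section~\ref{sec:warm} derives Corollary~\ref{cor:main} and works out two examples. Section~\ref{sec:proof} proves Theorem~\ref{thm:systems}, and with it Theorem~\ref{thm:main}. Section~\ref{sec:discussion} lists open problems.

\section{Warm-up: Using the Formula}
\label{sec:warm}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Here $0\le x<1$, so $\Psi(x,k)=\max_aH_a(k)+O(1)$. This settles the case $m=1$. Let $m\ge2$. Since $w_a>0$, the slopes $(h_{a+1}-h_a)/(\lambda_{a+1}-\lambda_a)$ strictly decrease with $a$. If no slope is zero, then $h_a$ has a single maximizer, and every $|x_a(k)|$ has order $k^{1/3}$. Thus $\Gamma=\Theta(k^{1/3})$. Otherwise exactly one slope is zero, say the $a$-th. Then $h=h_a=h_{a+1}$ and $\Gamma=\Theta(1+|\theta_a-\theta_{a+1}|\ln k)$. Finally, $h>0$ if and only if $m\ge3$.
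\end{proof}

\paragraph{Two tilts.}
Consider~\eqref{eq:vc} with $\alpha=\frac32$ and $\frac35<\gamma<\frac67$. The optimal vectors in~\eqref{eq:number} are $(\frac67,\frac17)$ and $(\frac35,\frac25)$, so
$$M_1=\tfrac76D\left((\tfrac67,\tfrac17)\,\middle\|\,(\gamma,1-\gamma)\right),\qquad M_2=\tfrac56D\left((\tfrac35,\tfrac25)\,\middle\|\,(\gamma,1-\gamma)\right).$$
The tilts are $\frac13\ln(7(1-\gamma))$ and $\ln(5\gamma/3)$. As $M_1$ decreases and $M_2$ increases with $\gamma$, the best choice $\gamma^*$ satisfies $M_1=M_2$. Direct evaluation gives $0.74<\gamma^*<0.75$. In this range the first tilt is below $0.2$ and the second is above $0.2$. Hence $m=2$ and $\rho_1=\rho_2=1$. It follows that $p(\floor{3k/2},k)=\Theta(k^{-3/2}e^{-Mk})$ at $\gamma^*$, whereas for $\gamma\ne\gamma^*$ the polynomial factor is $k^{-1/2}$.

\paragraph{Three tilts.}
Let $\alpha=2$ and
$$p(b,k)=\min\begin{cases}
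\frac15\,p(b-1,k-1)+\frac45\,p(b-3,k-1)\\[2pt]
\frac1{20}\,p(b-1,k-1)+\frac12\,p(b-2,k-1)+\frac9{20}\,p(b-3,k-1)\\[2pt]
\frac1{45}\,p(b-1,k-1)+\frac{28}{45}\,p(b-2,k-1)+\frac{16}{45}\,p(b-3,k-1).
\end{cases}$$
Here $\mu_j(\lambda)=-\ln\sum_i\bgam^j_ie^{-\lambda\xi^j_i}$ with $\xi^j_i\in\{-1,0,1\}$. All three branching numbers equal $\ln\frac54$. The tilts are $\ln2$, $\ln3$ and $\ln4$, and the second term has variance $\frac38$. Each term alone gives $p(2k,k)=\Theta(k^{-1/2}(4/5)^k)$, and any two terms give $\Theta(k^{-3/2}(4/5)^k)$. All three together give
$$p(2k,k)=\Theta\left(k^{-7/6}\left(\tfrac45\right)^ke^{-hk^{1/3}}\right),\qquad h=\left(\frac{3\pi}4\cdot\frac{\ln(3/2)\ln(4/3)}{\ln2}\right)^{2/3}\approx0.54.$$

\section{The Analysis of the Recurrences}
\label{sec:proof}

Fix an irreducible system, an admissible $\alpha$ and $A\ge1$. We write $t$ in place of $k$ and use the coordinate $x=\alpha t-b$. A {\em point} is a triple $(x,t,s)\in\mathbb R\times\mathbb Z\times S$. It is a {\em lattice point} if $b=\alpha t-x$ is an integer. Its {\em successors} are the points $(x+\xi^j_i,t-\bk^j_i,s^j_i)$ with $o(j)=s$. On lattice points let $q(x,t,s)=e^{Mt}p_s(\alpha t-x,t)$, and for any function $F$ define
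$$\cL F(x,t,s)=\min_{j:\,o(j)=s}\sum_i\bgam^j_ie^{M\bk^j_i}F(x+\xi^j_i,t-\bk^j_i,s^j_i).$$
Then $q=\cL q$ when $t\ge1$ and $b\ge0$. We call $F$ a {\em subsolution} where $F\le\cL F$, and a {\em supersolution} where $F\ge\cL F$. The notation $f\asymp g$ means $f=\Theta(g)$.

Since $p_s\le1$, Theorem~\ref{thm:systems} follows from the next three lemmas. Each of them refers to lattice points with $|x|\le A\sqrt t$ and $t$ large.

\begin{lemma}
\label{lem:zero}
If $M=0$ then $q=\Omega(1)$.
\end{lemma}
\begin{lemma}
\label{lem:upper}
If $M>0$ then $q(x,t,s)=O\left(\Gamma(x,t)e^{-\Psi(x,t)}\right)$.
\end{lemma}
\begin{lemma}
\label{lem:lower}
If $M>0$ then $q(x,t,s)=\Omega\left(\Gamma(x,t)e^{-\Psi(x,t)}\right)$.
\end{lemma}

Sections~\ref{sec:tilts} and~\ref{sec:diffusion} reduce the recurrence to a diffusion equation, and Section~\ref{sec:zero} proves Lemma~\ref{lem:zero}. Section~\ref{sec:barriers} builds barriers for a single tilt. These are joined in Sections~\ref{sec:upper} and~\ref{sec:lower}. A reader who is interested only in Theorem~\ref{thm:main} may take $|S|=1$, in which case $\varphi=1$, $\chi=\omega=0$ and $\hat v=v$ below.

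\subsection{Policies and Tilts}
\label{sec:tilts}

We use the Perron--Frobenius theorem~\cite{Sen}. The spectral radius $r$ of an irreducible non-negative matrix $T$ is a simple eigenvalue with positive left and right eigenvectors. The eigenvalue and the normalized eigenvectors depend analytically on $T$. Multiplying by the left eigenvector $\ell$, normalized to have sum $1$, gives two facts.
\begin{itemize}
\item[(P1)] $r=\sum_s\ell_s\sum_{s'}T_{s,s'}$.
\item[(P2)] If $\varphi>0$ and $T\varphi\le c\varphi$ (resp. $T\varphi\ge c\varphi$), then $r\le c$ (resp. $r\ge c$), with equality only if $T\varphi=c\varphi$.
\end{itemize}

Suppose the terms of a policy $\pi$ are given positive probability vectors $\bdel^j$. They define an irreducible stochastic matrix $P_\pi$ on $S$, with stationary distribution $\nu_\pi>0$. For a vector $c$ indexed by terms let $\avg c_\pi=\sum_s\nu_\pi(s)c_{\pi(s)}$. The {\em Poisson equation}
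$$c_{\pi(s)}+(P_\pi\omega)_s-\omega_s=\avg c_\pi\qquad(s\in S)$$
has a solution $\omega\in\mathbb R^S$, which is unique up to an additive constant. Given $\chi\in\mathbb R^S$, put
$$\hat\xi^j_i=\xi^j_i+\chi_{s^j_i}-\chi_{o(j)},\qquad e_j=\sum_i\bdel^j_i\xi^j_i,\qquad\kappa_j=\sum_i\bdel^j_i\bk^j_i>0,\qquad\zeta_j=\sum_i\bdel^j_i(\hat\xi^j_i)^2.$$
The weights $\hat\xi$ and $\xi$ have the same sum on every cycle, so admissibility gives $\avg\zeta_\pi>0$. We will use vectors of the form
\begin{equation}
\label{eq:delta}
\bdel^j_i=\bgam^j_i\exp(\mu\bk^j_i-\lambda\xi^j_i)\cdot\varphi(s^j_i)/\varphi(o(j)).
\end{equation}

\begin{lemma}
\label{lem:basic}
Let $\pi$ be a policy.
\begin{enumerate}
\item The function $\mu_\pi$ is well defined and analytic on $[0,\infty)$, $\mu_\pi(0)=0$, and $\mu_\pi(\lambda)\le O(1)-\Omega(\lambda)$. For fixed $\mu$, $r_\pi(\lambda,\mu)\to\infty$ as $\lambda\to\infty$.
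\item Let $\lambda\ge0$ and $\mu=\mu_\pi(\lambda)$. Define $\bdel$ by~\eqref{eq:delta}, where $\varphi$ is the positive right eigenvector of $T_\pi(\lambda,\mu)$. Then $\mu_\pi'(\lambda)=\avg e_\pi/\avg\kappa_\pi$.
\item If $M_\pi>0$ then $\mu_\pi$ has a unique maximizer $\lambda>0$. At this point $\avg e_\pi=0$. If $\chi$ satisfies $\sum_i\bdel^j_i\hat\xi^j_i=0$ for all terms $j$ of $\pi$, then $\sigma_\pi^2=-\mu_\pi''(\lambda)=\avg\zeta_\pi/\avg\kappa_\pi>0$.
\item If $|S|=1$ then $M_\pi$ is the $\alpha$-branching number of the term $\pi$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (P2), $r_\pi$ strictly increases with $\mu$. All row sums tend to $\infty$ as $\mu\to\infty$. As $\mu\to-\infty$ they tend to limits below $1$, because $\xi^j_i>0$ when $\bk^j_i=0$. Hence $\mu_\pi$ is well defined, and $\mu_\pi(0)=0$. A negative cycle of length $n$ gives $r_\pi^n\ge c\cdot\exp(\mu\sum\bk-\lambda\sum\xi)$, where $c>0$ and the sums along the cycle satisfy $\sum\xi<0<\sum\bk$. This gives both growth estimates in the first item.

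For every $\chi$, a diagonal change of basis turns $T_\pi(\lambda+\eps,\mu+\eps')$ into a matrix with row sums
\begin{equation}
\label{eq:rows}
\sum_i\bdel^j_i\exp(\eps'\bk^j_i-\eps\hat\xi^j_i).
\end{equation}
This matrix equals $P_\pi$ at $\eps=\eps'=0$. Taking $\chi=0$ in (P1) gives $r_\pi=1+\eps'\avg\kappa_\pi-\eps\avg e_\pi+o(|\eps|+|\eps'|)$. The implicit function theorem now gives analyticity and the second item.

If $M_\pi>0$ then a maximizer $\lambda$ is positive, so $\avg e_\pi=0$. The Poisson equation provides $\chi$ as in the third item. For $\eps'=\mu_\pi(\lambda+\eps)-M_\pi=O(\eps^2)$, (P1) and~\eqref{eq:rows} give $0=\eps'\avg\kappa_\pi+\frac12\eps^2\avg\zeta_\pi+o(\eps^2)$. This is the formula for $\sigma_\pi^2$. For $\eps'=0$ and any $\eps\ne0$, Jensen's inequality shows that all the sums~\eqref{eq:rows} are at least $1$ and that one of them exceeds $1$. Thus $r_\pi(\lambda+\eps,M_\pi)>1$, and the maximizer is unique.

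Finally, let $|S|=1$ and let $\bdel$ be as in the second item. Every $\bdel'$ that is feasible in~\eqref{eq:number} satisfies
$$0\le D(\bdel'\|\bdel)=D(\bdel'\|\bgam)-\mu_\pi(\lambda)\sum_i\bdel_i'\bk_i+\lambda\sum_i\bdel_i'\xi_i\le D(\bdel'\|\bgam)-\mu_\pi(\lambda)\sum_i\bdel'_i\bk_i.$$
At a maximizer $\lambda$ we have $\sum_i\bdel_i\xi_i\le0$ and $\lambda\sum_i\bdel_i\xi_i=0$. So $\bdel'=\bdel$ is feasible and gives equality.
\end{proof}

Let $r(\lambda,\mu)=\min_\pi r_\pi(\lambda,\mu)$.

\begin{lemma}
\label{lem:vector}
There are positive vectors $\varphi_{\lambda,\mu}\in\mathbb R^S$, continuous in $(\lambda,\mu)$, such that for every term $j$,
\begin{equation}
\label{eq:vector}
\sum_i\bgam^j_i\exp(\mu\bk^j_i-\lambda\xi^j_i)\,\varphi_{\lambda,\mu}(s^j_i)\ge r(\lambda,\mu)\,\varphi_{\lambda,\mu}(o(j)).
\end{equation}
\end{lemma}
\begin{proof}
Take the normalized right eigenvector of a policy that minimizes $r_\pi$. If~\eqref{eq:vector} failed for $j$, then by (P2) switching to $j$ at $o(j)$ would reduce the spectral radius. By (P2) again, every other minimizing policy has the same eigenvector. So $\varphi_{\lambda,\mu}$ is well defined. It is continuous on each of the finitely many closed sets on which a given policy is minimizing, and hence everywhere.
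\end{proof}

Suppose $M>0$. For $\lambda\ge0$ we have $r(\lambda,M)\ge1$, with equality exactly at $\lambda_1,\dots,\lambda_m$. Put $\varphi_a=\varphi_{\lambda_a,M}$, and call a term {\em $a$-tight} if~\eqref{eq:vector} is an equality at $(\lambda_a,M)$. By (P2), a policy is dominant with tilt $\lambda_a$ if and only if all of its terms are $a$-tight. In particular, every mode owns an $a$-tight term.

\subsection{From Recurrences to Diffusions}
\label{sec:diffusion}

Let $\cR$ be a set of lattice points with $t\ge1$ and $b\ge0$. Let $\partial\cR$ be the set of successors of points of $\cR$ that are not in $\cR$. Since $b$ decreases at every step, induction on $b$ gives the following comparison principle.

\begin{obs}
\label{obs:compare}
If $F$ is a subsolution on $\cR$ and $F\le q$ on $\partial\cR$, then $F\le q$ on $\cR$. If $F$ is a supersolution on $\cR$ and $F\ge q$ on $\partial\cR$, then $F\ge q$ on $\cR$.
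\end{obs}

If $M>0$, fix $a$ and let $\cT$ be the set of $a$-tight terms. Give them the probability vectors~\eqref{eq:delta} for $(\lambda_a,M,\varphi_a)$. If $M=0$, let $\cT$ contain all terms and put $\bdel^j=\bgam^j$. In this subsection $\pi$ ranges over the policies with terms in $\cT$. Define
$$\cP F(x,t,s)=\min_{j\in\cT:\,o(j)=s}\sum_i\bdel^j_iF(x+\xi^j_i,t-\bk^j_i,s^j_i).$$
We write $\cP_a$ to indicate the tilt. If $M=0$ then $\cP=\cL$. If $M>0$, multiplication by $\varphi_a(s)e^{-\lambda_ax}$ turns $\cP_a$ into the operator $\cL$ restricted to the $a$-tight terms.

\begin{lemma}
\label{lem:poisson}
There is a Lipschitz map $\omega:\mathbb R^\cT\to\mathbb R^S$ with $\omega(0)=0$ such that for all $c$ and $s$,
$$\min_{j\in\cT:\,o(j)=s}\Big(c_j+\sum_i\bdel^j_i\,\omega(c)_{s^j_i}\Big)-\omega(c)_s=\min_\pi\avg c_\pi.$$
The minimum on the left is attained by every term of every policy that minimizes $\avg c_\pi$.
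\end{lemma}
\begin{proof}
Let $\omega(c)$ solve the Poisson equation of a minimizing policy and vanish at a fixed mode. Suppose a term $j$ gave a smaller value on the left. Switch to $j$ and average with the new stationary distribution. This gives a policy with smaller mean, a contradiction. The same averaging shows that all terms of any other minimizing policy give equality, so that policy has the same solution. Thus $\omega$ is well defined and is linear on each of finitely many closed convex cones that cover $\mathbb R^\cT$. Such a map is Lipschitz.
\end{proof}

From now on let $\chi=-\omega(-e)$. If $M>0$ then $\avg e_\pi=0$ for all $\pi$, by Lemma~\ref{lem:basic}. Hence $\sum_i\bdel^j_i\hat\xi^j_i=0$ for all $j\in\cT$. If $M=0$ then $\mu'_\pi(0)\le0$, so $\avg e_\pi\le0$ for all $\pi$. Hence $\sum_i\bdel^j_i\hat\xi^j_i\le0$ for all $j$. In both cases we write $\sigma_\pi^2=\avg\zeta_\pi/\avg\kappa_\pi$, which agrees with Lemma~\ref{lem:basic} when $M>0$. Fix an integer $B$ that exceeds by at least $1$ all the numbers $|\xi^j_i|$, $\bk^j_i$ and $|\chi_s|$, for all tilts.

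For a function $v(x,t)$ of two real variables let $\cD_\sigma v=v_t-\frac12\sigma^2v_{xx}$, and define
$$\hat v(x,t,s)=v(x+\chi_s,t)+\omega(c(x,t))_s,\qquad\text{where}\quad c_j(x,t)=\tfrac12\zeta_jv_{xx}(x,t)-\kappa_jv_t(x,t).$$
Note that
\begin{equation}
\label{eq:hat}
\hat v(x,t,s)=v(x+\chi_s,t)+O\big(|v_t(x,t)|+|v_{xx}(x,t)|\big).
\end{equation}

\begin{lemma}
\label{lem:lift}
Suppose $v_t$ and $v_{xx}$ are $\eps$-Lipschitz on $[x-2B,x+2B]\times[t-B,t]$, and let $|x'-x|\le B$. If $M>0$ then
$$\hat v(x,t,s)-\cP\hat v(x,t,s)=\max_\pi\,\avg\kappa_\pi\,\cD_{\sigma_\pi}v(x',t)+O(\eps).$$
If $M=0$ and $v_x\le0$, the same holds with ``$\le$'' in place of ``$=$''.
\end{lemma}
\begin{proof}
Let $X=x+\chi_s$, and let $j\in\cT$ be owned by $s$. Then $x+\xi^j_i+\chi_{s^j_i}=X+\hat\xi^j_i$, and Taylor's formula gives
$$\sum_i\bdel^j_i\,v(X+\hat\xi^j_i,t-\bk^j_i)-v(X,t)=v_x(X,t)\sum_i\bdel^j_i\hat\xi^j_i+c_j(x,t)+O(\eps).$$
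The first summand on the right vanishes if $M>0$, and is non-negative in the other case. At the successors of $(x,t,s)$, and at $(x',t)$, the vector $c$ differs from $c(x,t)$ by $O(\eps)$. The same is then true of $\omega(c)$. Add the $\omega$ terms, minimize over $j$ and apply Lemma~\ref{lem:poisson}. The result follows, as $\avg c_\pi=-\avg\kappa_\pi\cD_{\sigma_\pi}v$.
\end{proof}

\subsection{The Case $M=0$}
\label{sec:zero}

\begin{proof}[Proof of Lemma~\ref{lem:zero}]
Let $n$ be a large integer, let $f(y)=\max\{1-e^y,0\}^4$, and for $-B\le t\le n$ put
$$v(x,t)=e^{-\Lambda t/n}f(y),\qquad y=\frac x{\sqrt n}+1-\frac{(A+2)t}n.$$
For $y<0$ and $z=1-e^y$,
$$-\cD_\sigma v=\frac{e^{-\Lambda t/n}z^2}n\Big(6\sigma^2(1-z)^2-(2\sigma^2+4A+8)z(1-z)+\Lambda z^2\Big).$$
For a large constant $\Lambda$ this is non-negative for all $\sigma=\sigma_\pi$. For $y\ge0$ we have $\cD_\sigma v=0$. Also $v_x\le0$, and the functions $v_t,v_{xx}$ are $O(1/n)$ and are $O(n^{-3/2})$-Lipschitz. By Lemma~\ref{lem:lift}, $\hat v\le\cL\hat v+O(n^{-3/2})$. Since every $\kappa_j$ is positive, for a large constant $\Lambda'$ the function $F=\hat v-\Lambda'(t+n)n^{-3/2}$ is a subsolution on $\cR=\{1\le t\le n,\ b\ge0\}$.

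Consider a point of $\partial\cR$. If $b<0$ then $x>\alpha t$, so $v(x+\chi_s,t)=0$ and $F\le0$ by~\eqref{eq:hat}. Otherwise $t\le0$, and $F\le1=q$. Thus $q\ge F$ on $\cR$. For $t=n$ and $x\le A\sqrt n$ we have $F\ge e^{-\Lambda}f(-1)-o(1)$.
\end{proof}

\subsection{Barriers for a Single Tilt}
\label{sec:barriers}

From now on $M>0$. We first construct the self-similar profiles. Define
$$\cN^\beta_\sigma f=-\beta f-\tfrac12yf'-\tfrac12\sigma^2f''.$$

\begin{lemma}
\label{lem:profile}
Let $0<\smin\le\smax$ and $\rho=\smax/\smin$. For $\beta=\thE(\rho)$ there is an even function $f>0$ with the properties below. For $\beta=\thO(\rho)-\frac12$ there is an odd function $f$ with these properties, with $f'(0)=1$ and $f>0$ on $(0,\infty)$.
\begin{enumerate}
\item $f''$ is Lipschitz, and $f$ and its first three derivatives are $O(e^{-cy^2})$ for some $c>0$.
\item $\max\{\cN^\beta_{\smin}f,\ \cN^\beta_{\smax}f\}=0$ on $\mathbb R$ in the even case, and on $[0,\infty)$ in the odd case.
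\end{enumerate}
\end{lemma}
\begin{proof}
By scaling we may assume $\smin=1$. Take $R$ from Definition~\ref{def:theta}. The common eigenvalue is $E=2\beta+2>2$. If $\Phi$ is an eigenfunction with this eigenvalue, then $U=e^{-y^2/4}\Phi$ solves $U''+yU'+EU=0$. Let $U_{\rm out}$ and $U_{\rm in}$ be the positive solutions obtained in this way on $(R,\infty)$ and on the bounded interval. The eigenfunction on $(R,\infty)$ is bounded, and by its equation its derivatives grow at most polynomially. So $U_{\rm out}$ and its derivatives have Gaussian decay.

On $[0,R]$ put $\sigma=\rho$ and $U(y)=-c\,U_{\rm in}(y/\rho)$. On $[R,\infty)$ put $\sigma=1$ and $U=U_{\rm out}$. Then $U(R)=0$, and we choose $c>0$ so that $\sigma^2U'$ is continuous at $R$. On both pieces $\sigma^2U''+yU'+(2\beta+2)U=0$. Define the continuous functions
$$f_1=-\frac{\sigma^2U'+yU}{2\beta+1},\qquad f=-\frac{\sigma^2U+yf_1}{2\beta}.$$
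Differentiation gives $f_1'=U$ and $f'=f_1$. Hence $\cN^\beta_\sigma f=0$ on both pieces. We used the larger variance where $f''\le0$ and the smaller one where $f''\ge0$, so the second item holds.

On $[R,\infty)$ the function $f$ is strictly convex and tends to $0$, so it is positive. On $[0,R]$ it is concave. In the even case $U'(0)=0$, so $f'(0)=0$ and $f\ge f(R)>0$ on $[0,R]$. In the odd case $U(0)=0$, so $f(0)=0$, $f'(0)>0$ and $f>0$ on $(0,R]$. Extend $f$ by symmetry and normalize.
\end{proof}

Fix $a$. Let $I(t)$ be obtained from $[x_{a-1}(t),x_a(t)]$ by shifting each finite endpoint by a constant. Let $d=d(x,t)$ be the signed distance from $x$ to the boundary of $I(t)$, positive inside. When $m=1$ there is no boundary, and we put $d\equiv4B$. For $1<a<m$ define the constant $K$ by $|I(t)|=w_at^{1/3}+2K$, using~\eqref{eq:width}.

\begin{lemma}
\label{lem:barrier}
There are constants $K_0$ and $c_0$, independent of the shifts, such that the following holds for all large enough $t_1$.
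\begin{enumerate}
\item[(a)] Let $a\in\{1,m\}$ or $K\le-K_0$. There is a positive function $u(x,t,s)$ on $\{d\ge2B,\ t\ge t_1\}$ with $u\ge\cP_au$ for $d\ge4B$ and $t\ge t_1+B$. For fixed $t$, it decays at most polynomially in $x$.
\item[(b)] Let $a\in\{1,m\}$ or $K\ge K_0$. There is a bounded function $u(x,t,s)\ge0$ on $\{t\ge t_1\}$ with $u\le\cP_au$ for $t\ge t_1+B$. It satisfies $u\le c_0e^{-H_a(t)}\max\{d+B,0\}$, and it vanishes for $|x|>t^{2/3}$.
\end{enumerate}
In both cases,
\begin{equation}
\label{eq:size}
d/c_0\le e^{H_a(t)}u\le c_0d\qquad\text{whenever }d\ge2B\text{ and }|x|\le A\sqrt t.
\end{equation}
\end{lemma}
\begin{proof}
Write $H=H_a$. The estimates below are for $d\ge-6B$ and for $t$ large in terms of the shifts. Their implied constants do not depend on the shifts. The finite endpoints of $I(t)$ and the function $H$ have first derivatives $O(t^{-2/3})$ and second derivatives $O(t^{-5/3})$. We construct $v$ with the following three properties.
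\begin{enumerate}
\item[(i)] For $d\ge-B$ we have $\hat v\ge\cP_a\hat v$ in case (a), and $\hat v\le\cP_a\hat v$ in case (b).
\item[(ii)] If $m\ge2$ and $d$ is bounded, then $e^H\hat v=d\pm\chi_s+o(1)$.
\item[(iii)] If $d\ge2B$ then $e^H\hat v\le O(d)$. If in addition $|x|\le(A+1)\sqrt t$, then $e^H\hat v\asymp d$.
\end{enumerate}

\noindent{\bf Case 1: $1<a<m$.} Let $W=w_at^{1/3}$, let $x^*(t)$ be the midpoint of $I(t)$, and put
$$Y=\frac W\pi\cos\frac{\pi(x-x^*)}W,\qquad v=e^{-H}(Y+K).$$
We have $Y=O(t^{1/3})$, $Y_x=O(1)$ and $Y_{xx}=-\pi^2Y/W^2$. Moreover, $Y_t$ and $Y_{xxx}$ are $O(t^{-2/3})$, while $Y_{xt}$, $Y_{xxt}$ and $Y_{tt}$ are $O(1/t)$. Hence $v_t$ and $v_{xx}$ are $O(t^{-1/3}e^{-H})$, and their local Lipschitz constants are $O(t^{-2/3}e^{-H})$. By~\eqref{eq:h}, $H'=\pi^2\smax_a^2/(2W^2)+\theta_a/t$. Therefore
$$\cD_\sigma v=t^{-2/3}e^{-H}\left(\frac{\pi^2}{2w_a^2}\Big(\sigma^2Y-\smax_a^2(Y+K)\Big)+O(1)\right).$$
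If $K\le-K_0$, take $\sigma=\smax_a$. The inner bracket then equals $\smax_a^2|K|$. If $K\ge K_0$, then $Y+K\ge0$ on $I(t)$, so there the inner bracket is at most $-\smin_a^2K$ for every $\sigma\in[\smin_a,\smax_a]$. For large $K_0$, property (i) follows from Lemma~\ref{lem:lift}, with $x'$ the point of $I(t)$ nearest to $x$.

Next, $Y+K=K+\frac W\pi\sin\frac{\pi(d-K)}W$. This is $d+o(1)$ for bounded $d$, and it lies between $d/5$ and $2d$ for $d\ge1$. Together with~\eqref{eq:hat}, this gives (ii) and (iii).

\medskip
\noindent{\bf Case 2: $a\in\{1,m\}$.} We apply Lemma~\ref{lem:profile} to $\smin_a$ and $\smax_a$. If $m\ge2$, let $f$ be the odd profile and put
$$\beta=\theta_a-\tfrac12,\qquad y=d/\sqrt t,\qquad g(y)=y(1+y)^{-2\beta-2}.$$
If $m=1$, let $f$ be the even profile and put
$$\beta=\theta_1,\qquad y=x/\sqrt t,\qquad g(y)=(1+y^2)^{-\beta-1/2}.$$
Let $\varpi=(1+|y|)^{-2\beta-1}$. For $i\le3$, the $i$-th derivatives of $f$ and $g$ are $O((1+|y|)^{-i}\varpi)$.

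There is a constant $\Lambda$ such that for all $x\in I(t)$ and $\sigma\in[\smin_a,\smax_a]$,
\begin{equation}
\label{eq:slack}
\cN^{\beta+1/10}_\sigma g+\tfrac{\Lambda}{10}f\ge\varpi/\Lambda.
\end{equation}
Indeed, the first summand is $(\frac25+o(1))\varpi$ as $|y|\to\infty$. In the odd case it equals $\sigma^2(2\beta+2)>0$ at $y=0$. On the remaining compact range of $y$, the function $f$ is bounded away from $0$.

Taking the upper signs in case (a) and the lower signs in case (b), let
$$v=t^{-\beta}\Big((1\mp\Lambda t^{-1/10})f(y)\pm t^{-1/10}g(y)\Big).$$
We have $y_t=-y/(2t)+O(t^{-7/6})$, $y_{xt}=O(t^{-3/2})$ and $y_{tt}=O((1+|y|)t^{-2})$. Hence $v_t$ and $v_{xx}$ are $O(t^{-\beta-1}\varpi)$, and their local Lipschitz constants are $O(t^{-\beta-3/2}\varpi)$. Furthermore,
$$t^{\beta+1}\cD_\sigma v=(1\mp\Lambda t^{-1/10})\,\cN^\beta_\sigma f\pm t^{-1/10}\Big(\cN^{\beta+1/10}_\sigma g+\tfrac\Lambda{10}f\Big)+O(t^{-1/6}\varpi).$$
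On $I(t)$, the quantity $\cN^\beta_\sigma f$ is non-positive for all $\sigma\in[\smin_a,\smax_a]$, and at each point it is zero for one of the two extreme values. By~\eqref{eq:slack}, the middle summand dominates the error terms. Thus Lemma~\ref{lem:lift} gives (i), again with $x'$ the nearest point of $I(t)$.

For $m\ge2$ we have $e^H=t^{\beta+1/2}$, $f(y)=y+O(y^2)$ near $0$, and $f,g=O(y)$ for $y\ge0$. Also $f(y)\asymp y$ on bounded subsets of $(0,\infty)$. For $m=1$ we have $e^H=t^\beta$, and $f$ is bounded and positive. In both cases~\eqref{eq:hat} gives (ii) and (iii). For $|y|\ge1$ the error in~\eqref{eq:hat} is $o(t^{-\beta-1/10}\varpi)$. So in case (a) we have $\hat v=\Omega(t^{-\beta-1/10}\varpi)$ for $|y|\ge1$. In case (b), the Gaussian decay of $f$ gives $\hat v<0$ for $|y|\ge\ln t$.

\medskip
It remains to define $u$. In case (a) take $u=\hat v$. In case (b) take $u=\max\{\hat v,0\}$ for $d\ge-B$, and $u=0$ for $d<-B$. By (ii), $u\ge\hat v$ whenever $d\ge-3B$. So at a point where $u>0$ we get $u=\hat v\le\cP_a\hat v\le\cP_au$. Where $u=0$ the inequality is trivial. The remaining assertions follow from (ii), (iii) and the tail estimates above.
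\end{proof}

To join the barriers we add a convex perturbation $D\lambda_a^2$ to $H_a$, where $D$ is a constant. The lines $\lambda_ax+H_a(t)+D\lambda_a^2$ with indices $a$ and $a+1$ meet at
$$x^D_a(t)=x_a(t)-D(\lambda_a+\lambda_{a+1}).$$
We put $x_0^D=-\infty$ and $x_m^D=\infty$. By~\eqref{eq:width},
\begin{equation}
\label{eq:shift}
x^D_a(t)-x^D_{a-1}(t)=w_at^{1/3}-D(\lambda_{a+1}-\lambda_{a-1})\qquad(1<a<m).
\end{equation}
Thus one parameter shrinks or stretches all the inner intervals at once. In one step of the recurrence, each $x_a^D(t)$ moves by $o(1)$.

\subsection{The Upper Bound}
\label{sec:upper}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
Let $Z$ be a large constant, chosen below, and let $C=2Z+8B$. Put $I_a(t)=[x^D_{a-1}-C,\ x^D_a+C]$. By~\eqref{eq:shift}, we can choose $D>0$ so large that $K\le-K_0$ for every inner interval. Let $u_a$ be given by Lemma~\ref{lem:barrier}(a), and put
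$$F_a(x,t,s)=\varphi_a(s)\,e^{-\lambda_ax-D\lambda_a^2}\,u_a(x,t,s).$$
Using only the $a$-tight terms in $\cL$, we see that $F_a$ is a supersolution where $d\ge4B$.

Let $z=x-x^D_a$ and $|z|\le Z+2B$. The distances from $x$ to the boundaries of $I_a$ and $I_{a+1}$ both lie in $[C/2,3C/2]$. Hence~\eqref{eq:size} gives
$$F_{a+1}/F_a\asymp e^{-(\lambda_{a+1}-\lambda_a)z},$$
with constants independent of $Z$ and $D$. Choose $Z$ so that $F_{a+1}<F_a$ for $Z\le z\le Z+2B$, and $F_a<F_{a+1}$ for $-Z-2B\le z\le-Z$. For large $t$ define
$$F(x,t,s)=\min\left\{F_a(x,t,s)~\middle|~x^D_{a-1}-Z-2B\le x\le x^D_a+Z+2B\right\}.$$
If the minimum is attained by $a$, then $x^D_{a-1}-Z\le x\le x^D_a+Z$. So $F_a$ takes part in the minimum at every successor, and $F=F_a\ge\cL F_a\ge\cL F$. Thus $F$ is a positive supersolution on $\cR=\{t>t_0,\ b\ge0\}$, for some $t_0$.

A point of $\partial\cR$ has either $b<0$, and then $q=0$, or $b\ge0$ and $t_0-B<t\le t_0$. On the latter set $q$ is bounded. Also, $F$ is bounded away from $0$ there, because $\lambda_1>0$ implies $F\to\infty$ as $x\to-\infty$. By Observation~\ref{obs:compare}, $q=O(F)$ on $\cR$.

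Finally, let $|x|\le A\sqrt t$ and $F=F_a$. Then $x$ is within distance $O(1)$ of $[x_{a-1},x_a]$. Hence $\lambda_ax+H_a=\Psi+O(1)$ and $d=O(\Gamma)$, and the lemma follows from~\eqref{eq:size}.
\end{proof}

\subsection{The Lower Bound}
\label{sec:lower}

A subsolution must satisfy the inequality for all terms, and not only for the tight ones. We first observe that this is easy when its logarithmic slope changes slowly and avoids the tilts.

\begin{obs}
\label{obs:slow}
Let $\psi'$ take values in a fixed compact subset of $[0,\infty)$, and let $|\psi''|\le\eps$. Then $F(x,t,s)=\varphi_{\psi'(x),M}(s)\,e^{-\psi(x)}$ satisfies $\cL F\ge(1-o(1))\,r(\psi'(x),M)\,F$, uniformly as $\eps\to0$. The same holds with any other number in place of $M$, here and in the definition of $\cL$.
\end{obs}

This follows from~\eqref{eq:vector}, the expansion $\psi(x+\xi)=\psi(x)+\psi'(x)\xi+O(\eps)$, and the uniform continuity of $\varphi_{\lambda,M}$ on compact sets. We use it first for a rough bound that will supply boundary values. Let $M(\alpha')$ be the value of $M$ for the ratio $\alpha'$.

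\begin{lemma}
\label{lem:rough}
Let $\alpha'$ be admissible and $M'>M(\alpha')$. There are $c,C'>0$ such that $p_s(b,k)\ge ce^{-M'k}$ whenever $k\ge1$ and $b\ge\alpha'k+C'$.
\end{lemma}
\begin{proof}
In this proof $x$, $q$, $\cL$ and $r$ are defined using $\alpha'$ and $M'$. By Lemma~\ref{lem:basic}, there are $\eps\in(0,1)$ and $\Lambda>0$ such that $r(\lambda,M')\ge1+2\eps$ for all $\lambda\ge0$, and $r(\Lambda,M')\ge2e^{M'B}$. Take a convex $\psi$ with $\psi=0$ on $(-\infty,0]$, $\psi'=\Lambda$ on $[X,\infty)$ and $\psi''\le2\Lambda/X$. For large $X$, the function $F$ of Observation~\ref{obs:slow} satisfies $\cL F\ge(1+\eps)F$ everywhere, and $\cL F\ge e^{M'B}F$ for $x\ge X$.

Let $\eps'=\eps e^{-M'B}\inf_{x\le X}F>0$. We have $\cL(F-\eps')\ge\cL F-e^{M'B}\eps'$. The right side is at least $F$ for $x\le X$, and at least $e^{M'B}(F-\eps')$ for $x\ge X$. Hence $\max\{F-\eps',0\}$ is a bounded subsolution. It is bounded away from $0$ for $x\le0$, and it vanishes for large $x$. Translate it so that it vanishes for $x>-\alpha'B$. It then vanishes whenever $b<0$ and $t>-B$. So a small multiple of it is at most $q$ on the boundary of $\{t\ge1,\ b\ge0\}$, and Observation~\ref{obs:compare} applies.
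\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
We choose constants in the following order: a small $\eta>0$, a large $C\ge8B$, then $D<0$, and then $t_1$. We require $\eta<\lambda_{a+1}-\lambda_a$ for all $a$. Put $I_a(t)=[x^D_{a-1}+C,\ x^D_a-C]$. By~\eqref{eq:shift}, we can take $-D$ so large that $K\ge K_0$ for every inner interval. Let $u_a$ be given by Lemma~\ref{lem:barrier}(b). We take $t_1$ so large that for $t\ge t_1$ the endpoints of $I_a$ are $\frac14$-Lipschitz and $H_a$ is $\frac\eta4$-Lipschitz. Define
\begin{align*}
\tilde u_a(x,t,s)&=\sup\left\{e^{-\eta|x-x'|-\eta|t-t'|}\,u_a(x',t',s)~\middle|~x'\in\mathbb R,\ t'\in\mathbb Z,\ t'\ge t_1\right\},\\
G_a(x,t,s)&=\varphi_a(s)\,e^{-\lambda_ax-D\lambda_a^2}\,\tilde u_a(x,t,s).
\end{align*}
The function $\ln\tilde u_a$ is $\eta$-Lipschitz in $x$ and in $t$.

\begin{claim}
\label{claim:G}
If $\eta$ is small enough in terms of the system and $\alpha$, then $G_a$ is a subsolution for $|x|\le t/2$ and $t$ large.
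\end{claim}
\begin{proof}
By~\eqref{eq:size} there is $x'=O(t^{1/3})$ with $u_a(x',t,s)\ge e^{-o(t)}$. Hence $\tilde u_a\ge e^{-\eta t/2-o(t)}$ in the stated range. The times $t'<t_1+B$ contribute only $O(e^{-\eta t})$ to the supremum and may be ignored. Every remaining translate of $u_a$ satisfies the linear inequality of each $a$-tight term. So does the supremum, that is, $\tilde u_a\le\cP_a\tilde u_a$.

We next compare the modes. Fix $(x,t)$ and a policy $\pi$ of $a$-tight terms. Let $V$ be the vector $\tilde u_a(x,t,\cdot)$, scaled to have maximum $1$. By the Lipschitz property, $V\le e^{2\eta B}P_\pi V$. Thus the non-negative vector $1-V$ satisfies $P_\pi(1-V)\le(1-V)+2\eta B$. Along each arc $(s,s')$ of $\pi$ this gives
$$1-V_{s'}\le(1-V_s+2\eta B)/P_\pi(s,s').$$
Starting from a mode with $V_s=1$ and using strong connectivity, we get $V\ge1-O(\eta)$.

Consequently, at every successor of a point, $\tilde u_a$ is at least $1-O(\eta)$ times its value at the point. For a term that is not $a$-tight,~\eqref{eq:vector} is strict at $(\lambda_a,M)$. For small $\eta$ this gain outweighs the factor $1-O(\eta)$, so $G_a$ satisfies the inequality for these terms as well.
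\end{proof}

We need two estimates on $\tilde u_a$. First, $u_a$ is bounded and vanishes unless $|x'|\le(t')^{2/3}\le t^{2/3}+|t-t'|$. Hence
\begin{equation}
\label{eq:tail}
\tilde u_a(x,t,s)=O\big(e^{-\eta(|x|-t^{2/3})}\big).
\end{equation}
Second, for $m\ge2$, $t\ge t_1$ and $d=d(x,t)\le2B$,
\begin{equation}
\label{eq:edge}
\tilde u_a(x,t,s)\asymp e^{\eta d-H_a(t)},
\end{equation}
with constants that depend on $\eta$ but not on $C$ or $D$. For the lower bound in~\eqref{eq:edge}, take $t'=t$ and the nearest $x'$ with $d(x',t)=2B$, and use~\eqref{eq:size}. For the upper bound, let $d'=d(x',t')\ge-B$. Then $|x-x'|\ge d'-d-\frac14|t-t'|$ and $H_a(t')\ge H_a(t)-\frac\eta4|t-t'|$. So the contribution of $(x',t')$ is at most $c_0(d'+B)e^{-\eta d'}e^{\eta d-H_a(t)}$, and $(d'+B)e^{-\eta d'}$ is bounded.

\medskip
\noindent{\bf Bridging the gaps.} Fix $a<m$, and put
$$\Delta=\lambda_{a+1}-\lambda_a,\qquad\bar\lambda=\tfrac12(\lambda_a+\lambda_{a+1}),\qquad z=x-x_a^D,\qquad J(t)=\lambda_ax^D_a+H_a(t)+D\lambda_a^2.$$
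The value of $J$ is unchanged if $\lambda_a,H_a$ are replaced by $\lambda_{a+1},H_{a+1}$. Define
$$\psi(z)=\bar\lambda z+\frac{\Delta-\eta}2\sqrt{z^2+C}+\frac{3\eta C}4,\qquad Q_a(x,t,s)=\varphi_{\psi'(z),M}(s)\,e^{-J(t)-\psi(z)}.$$
The slope $\psi'$ stays in $[\lambda_a+\frac\eta2,\lambda_{a+1}-\frac\eta2]$, where $r(\cdot,M)$ is bounded below by a constant greater than $1$. Also, $|\psi''|\le\Delta/\sqrt C$, and $J$ and $x^D_a$ change by $o(1)$ in one step. By Observation~\ref{obs:slow}, $Q_a$ is a subsolution once $C$ and $t$ are large.

Let $G$ denote $G_a$ for $-C\le z\le0$, and $G_{a+1}$ for $0\le z\le C$. In both cases $d=|z|-C$, so~\eqref{eq:edge} gives
$$\ln G=-J-\bar\lambda z-\tfrac\Delta2|z|-\eta(C-|z|)+O(1).$$
Therefore
$$\ln(Q_a/G)=\frac{\eta C}4-\frac{\eta|z|}2+O(\sqrt C).$$
For large $C$, we get $Q_a>G$ when $|z|\le C/4$, and $Q_a<G$ when $3C/4\le|z|\le C$.

Let $F(x,t,s)$ be the maximum of the values $G_a(x,t,s)$ with $x^D_{a-1}\le x\le x^D_a$ and the values $Q_a(x,t,s)$ with $|x-x^D_a|\le C$. For $m=1$ this is just $G_1$. By the last paragraph, a function that attains the maximum does so at distance at least $C/4\ge2B$ from the ends of its range. It therefore takes part in the maximum at every successor. Hence $F$ is a subsolution for $|x|\le t/2$ and $t$ large.

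\medskip
\noindent{\bf Boundary values.} Replacing $\alpha$ by $\alpha+\tau$ replaces $\mu_\pi(\lambda)$ by $\mu_\pi(\lambda)-\tau\lambda$. As $\tau\to0$, the maximizers of $\max_\pi(\mu_\pi(\lambda)-\tau\lambda)$ stay bounded by Lemma~\ref{lem:basic}, so they accumulate only at $\lambda_1,\dots,\lambda_m$. We can thus fix $0<\tau<\frac12$ such that $\alpha-\tau$ is admissible and
$$M(\alpha-\tau)<M+\tau(\lambda_m+\tfrac\eta2),\qquad M(\alpha+\tau)<M-\tau(\lambda_1-\tfrac\eta2).$$
By Lemma~\ref{lem:rough}, there are $c,C'>0$ such that
\begin{equation}
\label{eq:sides}
q\ge ce^{-\tau(\lambda_m+\eta/2)t}\ \text{ for }x\le\tau t-C',\qquad q\ge ce^{\tau(\lambda_1-\eta/2)t}\ \text{ for }x\le-\tau t-C'.
\end{equation}
For a large $t_0$, let $\cR$ be the set of lattice points with $t>t_0$ and $-\tau t-C'\le x\le\tau t-C'-2B$. Then $F$ is a subsolution on $\cR$. Every point of $\partial\cR$ has $x\le\tau t-C'$, so $q>0$ there. Only finitely many of these points have $t\le t_0$. The others are of two kinds, for which we use~\eqref{eq:tail}.
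\begin{itemize}
\item If $x=\tau t-O(1)$, then $F=G_m\le\exp\big(-\tau(\lambda_m+\eta)t+O(t^{2/3})\big)$.
\item If $x=-\tau t-O(1)$ and $x<-\tau t-C'$, then $F=G_1\le\exp\big(\tau(\lambda_1-\eta)t+O(t^{2/3})\big)$.
\end{itemize}
Comparing with~\eqref{eq:sides}, we see that $F/q$ is bounded on $\partial\cR$. By Observation~\ref{obs:compare}, $q=\Omega(F)$ on $\cR$.

Finally, let $|x|\le A\sqrt t$ and $x^D_{a-1}\le x\le x^D_a$, so that $F\ge G_a$. If $d\ge2B$ then $\Gamma=O(d)$, and we use $\tilde u_a\ge u_a$ and~\eqref{eq:size}. Otherwise $-C\le d<2B$ and $\Gamma=O(1)$, and we use~\eqref{eq:edge}. In both cases $G_a=\Omega(\Gamma e^{-\lambda_ax-H_a(t)})$. Since $\lambda_ax+H_a(t)\le\Psi(x,t)$, the lemma follows.
\end{proof}

\section{Discussion}
\label{sec:discussion}

We determined the order of magnitude of every composite recurrence, and of every irreducible system, at every admissible ratio. The following questions are not settled here.
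\begin{itemize}
\item Admissibility cannot simply be dropped. As noted in~\cite{KS}, the recurrence $p(b,k)=p(b-4,k-2)$ has $p(2k,k)=1$ for even $k$ and $p(2k,k)=0$ for odd $k$. A theorem at the critical ratio would have to take such arithmetic effects into account.
\item We do not treat reducible systems. There the walk may pass through several components, and the adversary may choose the next component according to the current value of $b/k$.
\item The constant hidden in the $\Theta$ notation remains unknown. We expect it to oscillate in general, both with the fractional part of $\alpha k$ and with the position of the breakpoints relative to the lattice.
\item With more than two variables the tilts become vectors, and the intervals between breakpoints become cells of a polyhedral subdivision. It would be interesting to know which corrections occur in that setting.
\end{itemize}

\end{document}
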